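# The anticanonical map of a Moishezon twistor space over $4\mathbb{CP}^2$: a proof by adjunction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Honda proved that the anticanonical map of a Moishezon twistor space over $4\mathbb{CP}^2$ is birational, a double cover of a scroll, or a fibration in smooth rational curves over a surface. We give a short proof, in which one adjunction inequality replaces the classification of the surfaces in the half-anticanonical system. The same idea shows that the branch divisor of the double cover is cut out by a quartic hypersurface.

## 1. Introduction

Let $Z$ be a Moishezon twistor space over $4\mathbb{CP}^2$, let $F=-\frac12K_Z$ be its fundamental line bundle, and let $\Phi$ be the rational map defined by $|-K_Z|=|2F|$. Fibres of a rational map are taken outside the base locus and then closed up. The branch divisor of a map of degree two is the sum of the prime divisors of the target that ramify in the extension of function fields.

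**Theorem (Honda).** *Exactly one of the following holds.*

* **(I)** *$\Phi$ is birational onto its image.*
* **(II)** *$\Phi$ has degree two onto the scroll $Y\subset\mathbb P^4$ of planes over a conic. The branch divisor is cut out on $Y$ by a quartic hypersurface, and it restricts to a quartic curve on a general plane of $Y$.*
* **(III)** *$\Phi(Z)$ is a surface, and the general fibre of $\Phi$ is a smooth rational curve.*

**Previous proofs.** Without the clause about the quartic hypersurface, this is [H1, Theorem 1.1]. The stronger form above is [H2, Theorem 1.1].

For $h^0(F)=2$, both papers show that the base curve of $|F|$ is a cycle of $4,6,8,10$ or $12$ rational curves. They enumerate the blow-ups of $\mathbb P^1\times\mathbb P^1$ that produce such cycles, and analyse the bi-anticanonical system for each of the nine configurations that survive. For $h^0(F)\ge3$ they use Kreußler's classification [K] and the known structure of the spaces of LeBrun [L] and Campana–Kreußler [CK]. The later work [H3] treats $n\mathbb{CP}^2$ by means of subsystems of $|mF|$, and quotes the theorem above from [H2]. I know of no other proof.

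**What is new.** The contribution is the proof.

1. On a rational surface $S$ with $h^0(-K_S)=1$, an irreducible curve $D$ in a member of $|-2K_S|$ satisfies
$$p_a(D)=h^0(K_S+D)\le h^0(-K_S)=1.$$
With one Riemann–Roch estimate, this gives the trichotomy when $h^0(F)=2$. We never determine the base curve, and we do not need to know that it is a cycle.
2. The same argument applied to a curve section of $Z$ gives the quartic hypersurface, without an explicit resolution of $\Phi$.
3. The case $h^0(F)\ge3$ is settled directly, so no earlier classification of twistor spaces is used.

The papers [H1, H2] also contain explicit equations and a division into subtypes. These are not part of the theorem and are not reproved here.

**Borrowed ideas.** Restricting $|2F|$ to a member of the pencil $|F|$ is Honda's starting point. Lemma 2 is due to Kreußler [K]. Using a twistor line through a base point goes back to Pedersen and Poon (see [K, §3]), and the conclusions of §5 are known from [K, CK, L]. Studying a map through its curve sections is the classical method of Castelnuovo and Fano.

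## 2. Preliminaries

We use four standard facts about twistor spaces. See [K, §2 and Lemma 3.3] for a summary.

* **(F1)** $Z$ has an antiholomorphic involution without fixed points. It is written with a bar, and invariant objects are called *real*. It induces an antilinear involution of $H^0(F)$. Through each point passes a *twistor line* $L$, a real smooth rational curve with normal bundle $\mathcal O(1)^{2}$ and $F\cdot L=2$. Every nonzero effective divisor $D$ has positive *degree* $D\cdot L$.
* **(F2)** [Hi2] We have $H^1(\mathcal O_Z)=0$, $c_1^3=0$ and $c_1c_2=24$. By Riemann–Roch, a line bundle with rational cohomology class $tF$ has Euler characteristic $1+t$.
* **(F3)** [P, Hi1] Since $Z$ is Moishezon, $F$ is big and $H^2(F)=H^3(F)=0$. Hence $h^0(F)-h^1(F)=2$.
* **(F4)** [PP] A real irreducible member $S\in|F|$ is a smooth rational surface. A twistor line contained in $S$ is a fibre of a real fibration $S\to\mathbb P^1$, all of whose real fibres are twistor lines.

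Since $Z$ has a smooth projective modification, Bertini's theorems apply to linear systems on $Z$.

The absence of real points gives a **parity rule**: on $Z$ or on a real smooth surface in $Z$, a real divisor $D$ and a real irreducible curve $R$ have even intersection number. Indeed, the pullback of $\mathcal O(D)$ to the normalization of $R$ has a nonzero real meromorphic section, whose zeros and poles come in conjugate pairs.

**Lemma 1.** *In a real pencil in $|F|$, all but finitely many real members are smooth rational surfaces.*

*Proof.* A nonzero fixed part would be real, hence of degree at least $2$, which leaves no degree for the moving part. So there is no fixed part. If the general member were reducible, then by Bertini it would be a sum of at least two homologous divisors. There would be exactly two, each of degree one and class $F/2$. But then (F2) gives the Euler characteristic $3/2$, which is absurd. So the general member is irreducible, and (F4) applies. ∎

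By (F3), $|F|$ contains a real pencil. Let $S$ be a smooth real member of $|F|$, and write $K=K_S$. Then $F|_S=-K$ and $K^2=F^3=0$. Since $H^1(\mathcal O_Z)=0$, the restriction $H^0(F)\to H^0(-K)$ is onto, and
$$h^0(-K)=h^0(F)-1. \tag{1}$$

**Lemma 2.** *$S$ contains an irreducible curve $\Gamma$ with $F\cdot\Gamma<0$.*

*Proof.* Otherwise $-K$ is nef of square zero, so $h^0(-jK)=o(j^2)$. Restricting repeatedly to $S$ gives $h^0(mF)\le\sum_{j=0}^m h^0(-jK)=o(m^3)$. This contradicts the bigness of $F$. ∎

**Reduction to $S$.** If $S=\{s=0\}$, then $s^2\in H^0(2F)$. So outside the base locus, $S$ is the preimage of a hyperplane, and every fibre of $\Phi|_S$ is a whole fibre of $\Phi$. By Lemma 1 we can choose a smooth real $S$ that meets any prescribed dense Zariski open subset of $Z$. We call such an $S$ a *general real member*. For it, the general fibre of $\Phi|_S$ is a general fibre of $\Phi$.

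Finally, let $D$ be a nonzero effective divisor on a smooth rational surface. The sequence $0\to\mathcal O(-D)\to\mathcal O\to\mathcal O_D\to0$, Serre duality and Riemann–Roch give
$$h^1(\mathcal O_D)=h^0(K+D),\qquad 2\chi(\mathcal O_D)=-D\cdot(K+D). \tag{2}$$

## 3. The key proposition

**Proposition 3.** *Let $S$ be a smooth rational surface with $h^0(-K)=1$ and $h^0(-2K)\ge3$. Let $\varphi$ be the map defined by the moving part $|M|$ of $|-2K|$. Then one of the following holds.*

* (a) *$\varphi$ is birational onto its image.*
* (b) *$h^0(-2K)=3$, and $\varphi:S\to\mathbb P^2$ is a morphism of degree two whose branch curve is a quartic.*
* (c) *The image of $\varphi$ is a curve, and the general fibre is a smooth rational curve.*

*Proof.* Since $-2K-M$ is effective,
$$h^0(K+M)\le h^0(-K)=1. \tag{3}$$

*Suppose the image is a curve.* Resolve $\varphi$ and take the Stein factorization. The intermediate curve is $\mathbb P^1$, because $S$ is rational. Thus $M\sim rG$, where $G$ is the irreducible general member of a pencil. Since $|M|$ is complete, $H^0(M)=H^0(\mathbb P^1,\mathcal O(r))$. Hence $r\ge2$, and $G$ is the general fibre of $\varphi$.

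If $K+G$ were effective, then $h^0(K+M)\ge h^0(G)\ge2$, contrary to (3). So $p_a(G)=0$ by (2), and $G$ is smooth and rational. This is (c).

*Suppose the image is a surface.* By Bertini, a general $D\in|M|$ is reduced and irreducible. By (2) and (3), its arithmetic genus $g$ is at most $1$. Put $A=M|_D$ and $d=\deg A=M^2$.

The restriction $H^0(M)\to H^0(A)$ is onto because $H^1(\mathcal O_S)=0$, so $h^0(A)=h^0(M)-1\ge2$. Thus $d>0\ge2g-2$, and Riemann–Roch gives $h^0(A)=d+1-g$. Therefore
$$d\ge g+1\ge 2g .$$

A line bundle of degree at least $2g$ on $D$ is globally generated. (If $x$ were a base point, duality would give an injection $\mathfrak m_xA\to\omega_D$, and comparing Euler characteristics would give $d-g\le g-1$.) Every base point of $|M|$ would be a base point of $A$. So $|M|$ is free, and $D$ is smooth by Bertini.

If $d\ge2g+1$, then $A$ is very ample. So $\varphi$ is injective on $D$, the full preimage of a general hyperplane, and (a) holds.

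Otherwise $g=1$, $d=2$ and $h^0(M)=3$, so $\varphi$ is a morphism of degree two onto $\mathbb P^2$. The preimage of a general line is an elliptic curve. By Hurwitz's formula that line meets the branch curve in four points. This is (b). ∎

## 4. The case $h^0(F)=2$

Let $S$ be a general real member of $|F|$. By (1), $|-K|$ consists of a single divisor $C$, which is therefore real. By (F3) we have $H^1(F)=0$, so the sequence
$$0\to H^0(F)\to H^0(2F)\to H^0(-2K)\to0 \tag{4}$$
is exact. Thus $\Phi|_S$ is the map $\varphi$ defined by $|-2K|$.

### 4.1. The trichotomy

We first show that $h^0(-2K)\ge3$. Take $\Gamma$ as in Lemma 2, and let $\Delta$ be the reduced curve $\Gamma\cup\bar\Gamma$. We make three observations.

* $K\cdot\Delta\ge2$. This is clear if $\Gamma\ne\bar\Gamma$. If $\Gamma=\bar\Gamma$, apply the parity rule to $C\cdot\Gamma<0$.
* $\chi(\mathcal O_\Delta)\le h^0(\mathcal O_\Delta)\le2$.
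* $\Delta\le C$, since $C\cdot\Gamma<0$. Hence $h^2(-2K-\Delta)=h^0(3K+\Delta)\le h^0(2K)=0$.

Riemann–Roch, $K^2=0$ and (2) now give
$$h^0(-2K)\ \ge\ \chi(-2K-\Delta)\ =\ 1+2K\cdot\Delta-\chi(\mathcal O_\Delta)\ \ge\ 3 .$$

So Proposition 3 applies. By the reduction in §2, case (a) gives (I) and case (c) gives (III).

In case (b), $\Phi$ has degree two, and $h^0(2F)=5$ by (4). Let $u_0,u_1$ be a basis of $H^0(F)$, and choose a basis of $H^0(2F)$ of the form
$$z_0=u_0^2,\quad z_1=u_0u_1,\quad z_2=u_1^2,\quad x,\quad y .$$
The threefold $\Phi(Z)$ lies in the scroll $Y=\{z_0z_2=z_1^2\}\subset\mathbb P^4$, so it equals $Y$. Over the plane $\Pi=\Phi(S)$ of the scroll, $\Phi$ is the double cover $\varphi$, which is branched along a quartic curve $Q$. It remains to describe the whole branch divisor.

### 4.2. The branch divisor

The scroll $Y$ is the weighted projective space with coordinates $u_0,u_1,x,y$ of weights $1,1,2,2$. After clearing squares, we can write
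$$\mathbb C(Z)=\mathbb C(Y)\Big(\sqrt{P/u_0^{2k}}\Big),$$
where $P(u_0,u_1,x,y)$ is square-free of weighted degree $2k$. The branch divisor is $\{P=0\}$. Since its weighted degree is even, $P$ is a form of degree $k$ in $z_0,z_1,z_2,x,y$. We show that $k=4$.

**Lower bound.** Let $\ell=\{z_0=z_1=z_2=0\}$ be the vertex line of $Y$. It is real, and it is defined in $\Pi$ by $z_0=0$. Since $S$ is general, $\mathbb C(S)=\mathbb C(\Pi)\big(\sqrt{P/z_0^k}\big)$. Hence $Q\subset\{P|_\Pi=0\}\cup\ell$.

Suppose $\ell$ were a component of $Q$. Then exactly one irreducible curve $R\subset S$ would map onto $\ell$, and it would do so with degree one. So $R$ would be real, with $M\cdot R=1$. But $M$ is represented by a real divisor, namely $2C$ minus the fixed part of $|2C|$. This contradicts the parity rule.

Therefore the equation of $Q$ divides $P|_\Pi\ne0$, and $k\ge4$.

**Upper bound.** Let $X\to Z$ be a smooth projective modification on which $\Phi$ is a morphism, and let $H$ be the pullback of the hyperplane class. Let $T,T'\in|H|$ be general. The smooth curve $\Sigma=T\cap T'$ is a double cover of a general plane section of $Y$. That section is a conic, and there are $2k$ branch points. So $\Sigma$ has genus $k-1$.

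As $H$ is nef and big, Kawamata–Viehweg vanishing [La, Theorem 4.3.1] gives $H^1(K_X+H)=0$. Also $h^2(K_X)=h^1(\mathcal O_X)=0$, so the adjunction sequence of $T$ gives $H^1(K_T)=0$. Hence both restriction maps
$$H^0(K_X+2H)\to H^0(K_T+H|_T)\to H^0(K_\Sigma)$$
are onto.

The system $|2F|$ has no fixed part, because $|F|$ has none. So there is an open set $U\subset Z$, with complement of codimension at least two, over which $X=Z$ and $H=2F$. On $U$ we have $K_X+2H=2F$. By Hartogs' theorem, every section of $K_X+2H$ agrees on $U$ with an element of the five-dimensional space $H^0(Z,2F)$.

Two independent elements of this space, those defining $T$ and $T'$, vanish on the dense subset $\Sigma\cap U$ of $\Sigma$. Therefore
$$k-1=h^0(K_\Sigma)\le5-2=3 .$$

Thus $k=4$, and $P|_\Pi$ is the equation of $Q$. This proves (II).

## 5. The case $h^0(F)\ge3$

Put $r=h^0(F)-2\ge1$. We show that (III) holds. By Lemma 2 there is an irreducible curve $\Gamma\subset Z$ with $F\cdot\Gamma<0$. The reduced curve $\Delta=\Gamma\cup\bar\Gamma$ lies in every member of $|F|$.

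**Step 1. Choosing $S$.** Let $L$ be the twistor line through a point $p\in\Gamma$. Every section of $F$ restricts to a section of $\mathcal O_L(2)$ that vanishes at $p$ and $\bar p$. So the sections vanishing on $L$ form a real subspace of codimension at most one. By Lemma 1, some smooth real member $S$ contains $L$. By (F4), $L$ is a fibre of a real fibration $S\to\mathbb P^1$.

The fixed part of $|-K|$ contains $\Delta$, and $\Delta\cdot L\ge2=-K\cdot L$. As $L$ is nef, $\Delta\cdot L=2$, and the rest of each anticanonical divisor lies in fibres. Using (1), we obtain
$$|-K|=\Delta+V+|rL|,$$
where $\Delta+V$ is the fixed part and $V$ is a real effective divisor contained in fibres.

**Step 2. The base curve.** If $0<D\le\Delta+V$, then $-K-D$ is linearly equivalent to a nonzero effective divisor, so $h^0(K+D)=0$. By (2),
$$h^1(\mathcal O_D)=0,\qquad D\cdot(\Delta+V+rL-D)=2h^0(\mathcal O_D). \tag{5}$$
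Taking $D=\Delta$ gives $\Delta\cdot V+2r\le4$.

The fixed divisor $V$ contains no whole fibre, and real fibres are irreducible. So $V$ lies over non-real points of $\mathbb P^1$. Write $V=V_1+\bar V_1$, where $V_1$ is the part over the upper half-plane. If $V_1\ne0$, then (5) with $D=V_1$ gives $\Delta\cdot V_1\ge2$. Then $\Delta\cdot V\ge4$, a contradiction. Hence $V=0$.

Now take $D=\Gamma$ in (5). It shows that $\Gamma$ is smooth and rational, and it determines $r$.

* If $\Gamma=\bar\Gamma$, then $2r=2$, so $r=1$.
* If $\Gamma\neq\bar\Gamma$, then $\Gamma\cdot\bar\Gamma+r=2$. The points of $\Gamma\cap\bar\Gamma$ come in conjugate pairs, so $\Gamma\cdot\bar\Gamma=0$ and $r=2$.

So $\Delta$ consists of $r$ disjoint smooth rational curves. Since $K\cdot\Delta=K\cdot(-K-rL)=2r$, we have $F\cdot\Gamma=-2$. By adjunction, $\Gamma^2=-4$ on every smooth member of $|F|$.

Moreover, $H^0(F)\to H^0(-K)$ is onto and $|rL|$ is free. So the base scheme of $|F|$ is exactly $\Delta$.

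**Step 3. Sections of $2F$ vanish doubly along $\Delta$.** Let $N^*$ be the conormal bundle of $\Gamma$ in $Z$. The conormal sequence of $\Gamma\subset S\subset Z$, twisted by $F$, is
$$0\to\mathcal O\to N^*\otimes F\to\mathcal O(2)\to0 .$$
Hence $N^*\otimes F$ is $\mathcal O\oplus\mathcal O(2)$ or $\mathcal O(1)^2$.

Suppose it is $\mathcal O\oplus\mathcal O(2)$. Each $s\in H^0(F)$ has a differential $ds\in H^0(N^*\otimes F)$, which has a zero exactly when its constant first component vanishes. So the sections whose differential vanishes somewhere on $\Gamma$ form a subspace $W$ of codimension at most one. If $\Gamma$ is real, so is $W$. In either case, the real subspace $W\cap\bar W$ has codimension at most $r$, and so has dimension at least two. This gives a real pencil of singular surfaces, contrary to Lemma 1.

Therefore $N^*\otimes F=\mathcal O(1)^2$. Neither $2F|_\Gamma=\mathcal O(-4)$ nor $N^*\otimes 2F=\mathcal O(-1)^2$ has a nonzero section. So every section of $2F$ vanishes to order at least two along $\Gamma$, and likewise along $\bar\Gamma$.

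**Step 4. Conclusion.** Let $S'$ be a general real member of $|F|$, and put $M'=-K_{S'}-\Delta$. By Step 2, $|M'|$ is free of dimension $r$, and
$$M'^2=0+4r-4r=0,\qquad K_{S'}\cdot M'=-2r .$$
Hence $M'=\rho^*\mathcal O(r)$ for a morphism $\rho:S'\to\mathbb P^1$ with connected fibres. By adjunction, its general fibre is a smooth rational curve.

By Step 3, restricting to $S'$ and removing $2\Delta$ maps $H^0(2F)$ into $H^0(2M')=H^0(\mathbb P^1,\mathcal O(2r))$. This map is onto, because products of sections of $F$ already span the target. So $\Phi|_{S'}$ is $\rho$ followed by an embedding. By the reduction in §2, (III) holds.

By (F3), §§4 and 5 cover all cases. The three alternatives are mutually exclusive, since their general fibres are one point, two points and a curve respectively. This proves the theorem. ∎
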